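\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,algorithm,algorithmic,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\MMS}{\mathrm{MMS}}
\newcommand{\APS}{\mathrm{APS}}
\DeclareMathOperator{\mar}{margin}
\DeclareMathOperator{\supp}{supp}

\title{\bfseries One Sixth of the Maximin Share Under\\ Subadditive Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the fair division of indivisible goods among agents whose valuations are subadditive and may differ from one another. Fairness is measured against the \emph{maximin share}, the value that an agent can secure by partitioning the goods herself and then receiving the worst part.

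We prove that, for any number of agents, some allocation gives every agent at least $1/6$ of her maximin share, and even $1/6$ of her AnyPrice share. The best previous fractions were $1/8$ and $1/9$, respectively. The same method shows that each of $n$ agents can simultaneously receive half of her $1$-out-of-$23n$ maximin share.
\end{abstract}

\section{Introduction}

When goods cannot be divided, one cannot promise each of $n$ agents a $1/n$ fraction of her total value. Much of the work on discrete fair division therefore uses the maximin share (MMS) of Budish~\cite{Bud11} as its benchmark. This share is the largest $t$ such that the agent can partition the goods into $n$ bundles, each worth at least $t$ to her. An allocation is \emph{$\rho$-MMS} if every agent receives at least $\rho$ times her share. The AnyPrice share (APS) of Babaioff, Ezra and Feige~\cite{BEF24} allows the partition to be fractional, so it is at least as large as the maximin share.

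This paper concerns \emph{subadditive} valuations, those satisfying $v(S\cup T)\le v(S)+v(T)$. They include the additive, submodular and XOS valuations. Ghodsi et al.~\cite{GHS22} showed that no fraction above $1/2$ can be guaranteed for this class. Constant guarantees were obtained only recently: $1/9$-MMS by Neogi, Pashkovich and Swamy~\cite{NPS26}, and $1/8$-MMS and $1/9$-APS by Feige and Fine~\cite{FF26}. The latter authors also show that the optimal MMS fraction is one of $\frac12,\frac13,\ldots,\frac18$, and they leave open which one it is.

\medskip\noindent
{\bf Our Results:} We show that every instance with subadditive valuations admits a $\frac16$-APS allocation, and hence a $\frac16$-MMS allocation (Theorem~\ref{thm:main}). This excludes the two smallest candidates in the list above.\footnote{Feige and Fine mention preliminary results suggesting that $1/8$ can be improved, but state no better bound.} The result is existential, and it does not decide whether $1/2$ is attainable.

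The proofs in~\cite{FF26,NPS26} build two allocations such that each agent gets a third of her share in one of them. Merging the two allocations then loses a further factor of about three. We avoid the merge by serving one group of agents first, in a way that leaves enough goods for the other group. For this to work, \emph{every} agent in the first group must be satisfied, whereas the known random-bidding arguments satisfy each agent only with some probability. Our main technical contribution is a potential function that converts the probabilistic guarantee into a simultaneous one.

This potential also gives every agent half of her $1$-out-of-$23n$ maximin share. Alternatively, it gives her half of her usual share if each good may be used $23$ times (Theorem~\ref{thm:half}). For the fraction $1/2$, the previous bound on the number of uses was $1+\log^* n$~\cite{LS26}.

\medskip\noindent
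{\bf Related Work:} The first guarantee for subadditive valuations was $\Omega(1/\log m)$, where $m$ is the number of goods~\cite{GHS22}. Before the constant bounds, it was improved to $\Omega(1/\log n)$~\cite{FH25}, to $\Omega(1/\log\log n)$~\cite{SS25,Fei25}, and to $\Omega(1/\log^* n)$~\cite{LS26}. For few agents, $\frac12$-MMS allocations exist when $n\le4$~\cite{CCMS25}, and $\frac16$-MMS allocations were known to exist when $n\le 8$~\cite{Fei25}. For XOS valuations, $\frac5{16}$-MMS allocations exist~\cite{LS26}.

Several ingredients of our proof come from earlier work. Assigning high-value goods as singletons is a standard first step; see, e.g.,~\cite{GHS22}. The idea of treating an agent according to the value of a packing linear program, with bids when the value is large and dual prices when it is small, is due to~\cite{FF26,NPS26}. Lemma~\ref{lem:low} restates the price-margin argument of Feige and Rashkovits~\cite{FR26}. Lemma~\ref{lem:bid} is a variant of the minimax bidding lemmas in~\cite{LS26,FF26}, which build on~\cite{Fei09,FFGL13,SS25,MNP26}. The barrier term in our potential is a scalar version of the one used by Batson, Spielman and Srivastava~\cite{BSS12}. We prove everything that we use, except for linear programming duality and the minimax theorem.

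\section{Notation and Preliminaries}

An instance consists of a finite set $M$ of goods, a set $[n]$ of agents, and a valuation $v_i:2^M\to\R_+$ for each agent $i$. Every valuation is monotone and subadditive, and has $v_i(\emptyset)=0$. An \emph{allocation} is a collection of pairwise disjoint bundles $A_1,\ldots,A_n\subseteq M$. By monotonicity, leftover goods can be handed out arbitrarily. For a vector $p\in\R_+^M$, we write $p(S)=\sum_{g\in S}p(g)$, $|p|=p(M)$ and $\supp p=\{g:p(g)>0\}$.

For $\ell>0$, the \emph{packing number} of agent $i$ at level $\ell$ is
\[
F_i(\ell)\coloneqq\max\Big\{\sum_{S:\,v_i(S)\ge\ell}\alpha_S\ :\ \alpha\ge0,\ \ \sum_{S\ni g}\alpha_S\le1\text{ for all }g\in M\Big\}.
\]
By duality, there is a vector $y\in\R_+^M$ with $|y|=F_i(\ell)$ such that $y(S)\ge1$ whenever $v_i(S)\ge\ell$. We call it an \emph{optimal cover} at level $\ell$.

The \emph{$1$-out-of-$d$ maximin share} $\MMS_i^d$ is the maximum, over partitions of $M$ into $d$ bundles, of the least value that $v_i$ assigns to a bundle. We write $\MMS_i=\MMS_i^n$. The AnyPrice share $\APS_i$ (for equal entitlements) is the largest $\ell>0$ with $F_i(\ell)\ge n$, or zero if there is no such $\ell$. This is the fractional-partition definition in~\cite{BEF24}. A partition is a feasible packing, so $\APS_i\ge\MMS_i$.

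We will scale the valuations so that each agent's target is $1$. Accordingly, a bundle $S$ is \emph{acceptable} to agent $i$ if $v_i(S)\ge1$. Following~\cite{FR26}, the \emph{margin} of a bundle $U$ under prices $q\in\R_+^M$ is the least price of goods whose removal leaves an unacceptable bundle:
\[
\mar_i(U,q)\coloneqq\min\{q(U\setminus X): X\subseteq U,\ v_i(X)<1\}.
\]
A price vector $p\in\R_+^M$ \emph{blocks} agent $i$ on $G\subseteq M$ if $p(U)\ge\mar_i(U,q)$ for every $U\subseteq G$ and every $q\in\R_+^M$ with $q(U)=1$.

\section{Guaranteeing One Sixth of the Share}

Algorithm~\ref{alg} outlines the construction. It first assigns, as singletons, goods that are acceptable by themselves. It then sorts the remaining agents by their packing numbers at level $2$, and divides them into \emph{high} and \emph{low} agents.

A high agent has many fractionally disjoint bundles worth twice her target, so she can be served while using any given good only rarely. A low agent has cheap covers, and these let us bound, by a linear function, the harm that she suffers when goods are removed. We therefore serve the high agents first, while controlling these linear functions. The low agents then share the goods that remain.

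\begin{algorithm}[ht]
\caption{Construction of the allocation}\label{alg}
\textbf{Input:} An instance with subadditive valuations.\\
\textbf{Output:} A $\frac16$-APS allocation.
\begin{algorithmic}[1]
\STATE Remove the agents whose APS is zero. Scale the other valuations so that each APS, measured in the input instance, equals $6$.
\WHILE{some remaining agent $i$ and remaining good $g$ satisfy $v_i(\{g\})\ge1$}
\STATE Set $A_i=\{g\}$ and remove both $i$ and $g$.
\ENDWHILE
\STATE Let $[n]$ and $M$ now denote the remaining agents and goods. Index the agents so that $F_1(2)\ge\cdots\ge F_n(2)$.
\STATE Let $r\geq 0$ be the least integer such that $r=n$ or $F_{r+1}(2)\le12n+64r$.\label{step:r}
\STATE Give acceptable bundles to the high agents $H=\{1,\ldots,r\}$, using Lemmas~\ref{lem:structure} and~\ref{lem:comb}.
\STATE Give acceptable bundles of the unused goods to the low agents $L=[n]\setminus H$, using Lemma~\ref{lem:low}.
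\end{algorithmic}
\end{algorithm}

\begin{theorem}[Main Result]\label{thm:main}
Every instance with subadditive valuations has an allocation $(A_1,\ldots,A_n)$ such that $v_i(A_i)\ge\frac16\APS_i\ge\frac16\MMS_i$ for all agents $i$.
\end{theorem}

The argument for the high agents also gives the following result.

\begin{theorem}\label{thm:half}
Every instance with $n$ agents and subadditive valuations has
\begin{enumerate}
\item[(i)] an allocation with $v_i(A_i)\ge\frac12\MMS_i^{23n}$ for all $i$, and
\item[(ii)] bundles $B_1,\ldots,B_n$ with $v_i(B_i)\ge\frac12\APS_i$ for all $i$, such that each good lies in at most $23$ of them.
\end{enumerate}
\end{theorem}

Sections~\ref{sec:low} and~\ref{sec:structure} deal with the low agents, and Section~\ref{sec:comb} with the high agents. Section~\ref{sec:proof} proves the two theorems. We begin with the effect of the while-loop. Call an instance with $n$ agents \emph{reduced} if $F_i(6)\ge n$ and $v_i(\{g\})<1$ for all agents $i$ and goods $g$.

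\begin{proposition}\label{prop:reduce}
The instance that remains after the while-loop of Algorithm~\ref{alg} is reduced.
\end{proposition}
\begin{proof}
After scaling, $F_i(6)$ is at least the number of agents. The bundles containing a given good have total weight at most one in any packing. Hence each iteration lowers $F_i(6)$ by at most one, while it lowers the number of agents by exactly one. When the loop ends, no singleton is acceptable.
\end{proof}

\section{Guarantee for the Low Agents}\label{sec:low}

The first lemma shows that a group of agents can be served if it is expensive to block each of them.

\begin{lemma}\label{lem:low}
Let $G\subseteq M$, let $L$ be a set of agents, and let $c_j>0$ for $j\in L$ satisfy $\sum_{j\in L}1/c_j\le1$. Suppose that, for each $j\in L$, every price vector $p$ that blocks $j$ on $G$ has $p(G)\ge c_j$. Then the agents in $L$ can be given pairwise disjoint acceptable subsets of $G$.
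\end{lemma}
\begin{proof}
Consider disjoint bundles $A_j\subseteq G$, together with prices $p\in\R_+^M$ that vanish outside $\bigcup_jA_j$ and satisfy $p(A_j)\le1/c_j$ for all $j$. By compactness, some such choice maximizes $\sum_{j\in L}\mar_j(A_j,p)$.

Suppose that $A_j$ is unacceptable to some agent $j$. Her margin is zero, so we may empty $A_j$ and set the prices of its goods to zero without changing the sum. Now $p(G)\le1-1/c_j<1$, so the vector $c_jp$ does not block $j$ on $G$. Thus there are $U\subseteq G$ and $q$ with $q(U)=1$ and $\mar_j(U,q)>c_j\,p(U)$.

Move the goods of $U$ to agent $j$, and reprice them at $q/c_j$. This is again a feasible choice, and the margin of $j$ rises by more than $p(U)$. For any other agent $j'$ and any $X\subseteq A_{j'}\setminus U$, we have
\[
p\big((A_{j'}\setminus U)\setminus X\big)=p(A_{j'}\setminus X)-p(A_{j'}\cap U),
\]
so her margin falls by at most $p(A_{j'}\cap U)$. These losses total at most $p(U)$, which contradicts maximality.
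\end{proof}

\section{Structural Lemma}\label{sec:structure}

We next show that an agent with a small packing number at level $2$ is expensive to block, and that this cost declines at most linearly as goods are removed. For $12\le x\le76$, define
\[
\lambda(x)\coloneqq\frac{124-x}{112},\qquad K(x)\coloneqq\frac94+\frac{4\max\{x-17,0\}}{124-x}.
\]

\begin{lemma}\label{lem:structure}
Let $j$ be an agent in a reduced instance, and suppose that $F_j(2)\le xn$, where $12\le x\le76$. Then there is a vector $z_j\in\R_+^M$ with $|z_j|\le K(x)$ that has the following property. If $W\subseteq M$ satisfies $z_j(W)<1$, and $p$ blocks $j$ on $M\setminus W$, then
\[
p(M\setminus W)\ge\lambda(x)\,n\,\big(1-z_j(W)\big).
\]
\end{lemma}

We first bound the price of a single bundle, and then average over packings at four levels. The subscript $j$ is omitted in the rest of this section.

\subsection{The Price of a Single Bundle}

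Let $\varphi=(1+\sqrt5)/2$ and $\theta=\varphi^{-3}=\sqrt5-2$. The function $(t-1)/t^2$ increases on $[1,2]$ and decreases afterwards. It equals $\theta$ at $t=\varphi$ and at $t=\varphi^2=\varphi+1$. Therefore
\begin{equation}\label{eq:window}
1-1/t\ge\theta t\qquad\text{for }\varphi\le t\le\varphi+1.
\end{equation}
Define $f(s)=\theta s/(s-1)$ for $1<s<\varphi$, and $f(s)=1/s$ for $s\ge\varphi$.

\begin{claim}\label{cl:single}
Let $\ell\in\{3,4,5,6\}$, let $y$ be an optimal cover at level $\ell-1$, and let $v(S)\ge\ell$. Then $s\coloneqq y(S)>1$. Moreover, for every $W\subseteq M$ and every $p$ that blocks the agent on $M\setminus W$,
\[
p(S\setminus W)\ge f(s)\,\big(1-y(S\cap W)\big).
\]
\end{claim}
\begin{proof}
Put $d=s-1$. If $X\subseteq S$ is unacceptable, then subadditivity gives $v(S\setminus X)\ge\ell-1$. Hence $y(S\setminus X)\ge1$, that is, $y(X)\le d$. Singletons are unacceptable, so $y(g)\le d$ for all $g\in S$. Since $y(S)\ge1$, this forces $d>0$.

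Let $U\subseteq S\setminus W$ have $y(U)>0$. The definition of blocking, with $q=y/y(U)$, gives
\begin{equation}\label{eq:block}
p(U)\ge1-d/y(U).
\end{equation}
Put $w=y(S\setminus W)\le s$. Then $w-d=1-y(S\cap W)$, so we must show that $p(S\setminus W)\ge f(s)(w-d)$. We may assume that $w>d$.

\emph{Case 1: $s\ge\varphi$.} By~\eqref{eq:block}, $p(S\setminus W)\ge(w-d)/w\ge(w-d)/s$.

\emph{Case 2: $s<\varphi$ and $w<\varphi d$.} By~\eqref{eq:block}, $p(S\setminus W)\ge(w-d)/(\varphi d)$. This is at least $\theta s(w-d)/d$, because $\theta s<\theta\varphi<1/\varphi$.

\emph{Case 3: $s<\varphi$ and $w\ge\varphi d$.} Order the goods $g\in S\setminus W$ with $y(g)>0$ by nondecreasing $p(g)/y(g)$. Let $U$ be the shortest prefix with $y(U)\ge\varphi d$. Then $y(U)\le(\varphi+1)d$, so~\eqref{eq:window} and~\eqref{eq:block} give $p(U)\ge\theta\,y(U)/d$. By the ordering,
\[
p(S\setminus W)\ge w\,p(U)/y(U)\ge\theta w/d.
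\]
Finally, $w-s(w-d)=d(s-w)\ge0$, so $\theta w/d\ge f(s)(w-d)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:structure}}

For each $\ell\in\{3,4,5,6\}$, fix an optimal packing $(\alpha_{\ell,S})_S$ at level $\ell$ and an optimal cover $y_{\ell-1}$ at level $\ell-1$. Write $s_{\ell,S}=y_{\ell-1}(S)$. With sums ranging over the bundles of value at least $\ell$, we have
\begin{equation}\label{eq:sums}
\sum_S\alpha_{\ell,S}=F(\ell),\qquad\sum_S\alpha_{\ell,S}\,s_{\ell,S}\le|y_{\ell-1}|=F(\ell-1).
\end{equation}
Let $(\nu_3,\nu_4,\nu_5,\nu_6)=(1,2,2,2)/7$. Define a number $C$ and a vector $Y\in\R_+^M$ by
\[
C=\sum_\ell\nu_\ell\sum_S\alpha_{\ell,S}f(s_{\ell,S}),\qquad
Y(g)=\sum_\ell\nu_\ell\sum_{S\ni g}\alpha_{\ell,S}f(s_{\ell,S})\,y_{\ell-1}(g).
\]
Suppose that $p$ blocks the agent on $M\setminus W$. The packing constraints give $p(M\setminus W)\ge\sum_S\alpha_{\ell,S}\,p(S\setminus W)$ for each $\ell$. Applying Claim~\ref{cl:single} and averaging with the weights $\nu_\ell$, we obtain
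\begin{equation}\label{eq:CY}
p(M\setminus W)\ge C-Y(W).
\end{equation}

It remains to estimate $C$ and $|Y|=\sum_\ell\nu_\ell\sum_S\alpha_{\ell,S}f(s_{\ell,S})s_{\ell,S}$. We use the following lower bounds, which hold for all $s>1$ and are verified in Appendix~\ref{app:table}.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{r|cccc}
\text{used at level}&3&4&5&6\\\hline
f(s)\ \ge&\frac12-\frac s{16}&1-\frac s4&2.2-s&\frac{31}8-2.2s\\
(\frac94-s)f(s)\ \ge&\frac12-\frac s4&\frac12-\frac s4&1.1-\frac s2&\frac{17}8-1.1s
\end{array}
\]
By~\eqref{eq:sums}, an entry $c_0-c_1s$ at level $\ell$ contributes at least $\nu_\ell\big(c_0F(\ell)-c_1F(\ell-1)\big)$. In each row, the terms in $F(3)$, $F(4)$ and $F(5)$ cancel. Since $F(6)\ge n$ and $F(2)\le xn$, the two rows give
\begin{align*}
C&\ge\tfrac17\Big(\tfrac{31}4F(6)-\tfrac1{16}F(2)\Big)\ge\lambda(x)\,n,\\
\tfrac94C-|Y|&\ge\tfrac17\Big(\tfrac{17}4F(6)-\tfrac14F(2)\Big)\ge-\frac{(x-17)\,n}{28}.
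\end{align*}
Set $z=Y/C$. Then $|z|\le\frac94+\frac{\max\{x-17,0\}}{28\lambda(x)}=K(x)$. If $z(W)<1$, then~\eqref{eq:CY} gives $p(M\setminus W)\ge C(1-z(W))\ge\lambda(x)\,n\,(1-z(W))$.\qed

\section{Combination Lemma}\label{sec:comb}

The next lemma serves all the high agents. It also bounds the sum that Lemmas~\ref{lem:low} and~\ref{lem:structure} need in order to serve the low agents afterwards. The instance need not be reduced.

\begin{lemma}\label{lem:comb}
Let the $n$ agents be partitioned into $H$ and $L$, with $r=|H|\ge1$. Let $F>0$ and $K\ge0$. Suppose that $F_i(2)\ge F$ for all $i\in H$, and that each $j\in L$ has a vector $z_j\in\R_+^M$ with $|z_j|\le K$. Suppose also that some integer $k\ge1$ satisfies
\begin{equation}\label{eq:cond}
\frac1{k+1}+\frac{11.2\,k(r-1)}F+\frac{3.84\,Kn}F<1.
\end{equation}
Then the agents in $H$ can be given pairwise disjoint acceptable bundles whose union $W$ satisfies
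\[
z_j(W)<1\ \text{ for all }j\in L,\qquad\text{and}\qquad\sum_{j\in L}\frac1{1-z_j(W)}\le n-\frac{4r}7.
\]
\end{lemma}

The bundles will be determined by bids. Section~\ref{sec:bids} gives each high agent a random bid that usually wins an acceptable bundle. The difficulty is that one new bid may ruin many agents who were satisfied before it. To control this, the potential in Section~\ref{sec:pot} tests the agents against a geometrically distributed number of dummy bids from each rival. One more bid then has a small expected effect, whoever places it. Sections~\ref{sec:remove} and~\ref{sec:insert} show that a minimizer of the potential satisfies every high agent.

\subsection{Random Bids}\label{sec:bids}

A \emph{bid} is a vector $b\in\R_+^M$. We say that a bid $b$ of agent $i$ \emph{beats} a vector $p$ if the bundle $\{g:b(g)>p(g)\}$ is acceptable to her.

\begin{lemma}\label{lem:bid}
Let $k\ge1$ be an integer, let $P\ge0$ and $\varepsilon>0$, and suppose that $F_i(2)\ge F>kP$. Then agent $i$ has a finitely supported distribution $\mu_i$ over bids such that, for $b\sim\mu_i$:
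\begin{enumerate}
\item[(a)] $\E|b|\le1$, and $\Pr[b(g)>0]\le1/F$ for every good $g$;
\item[(b)] if $p\in\R_+^M$ is a random vector independent of $b$, with $\E|p|\le P$, then $b$ beats $p$ with probability at least $1-\frac1{k+1}-\varepsilon$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $\eta>0$ with $kP+(k+1)\eta|M|\le F$, and a positive multiple $B$ of $\eta$ with $P/B\le\varepsilon$. A \emph{grid vector} is one whose entries are multiples of $\eta$. Let $\mathcal P$ be the set of distributions on grid vectors in $[0,B]^M$ with $\E|p|\le P+\eta|M|$. Let $\mathcal B$ be the set of distributions on grid vectors in $[0,B+\eta]^M$ that satisfy (a). Both sets are nonempty polytopes.

Fix a distribution in $\mathcal P$, and draw $p^0,\ldots,p^k$ from it independently. Independently of these, draw a bundle $T$ from a normalized optimal packing at level $2$. Thus $v_i(T)\ge2$ and $\Pr[g\in T]\le1/F$. Define $b(g)=\eta+\max_{1\le t\le k}p^t(g)$ for $g\in T$, and $b(g)=0$ otherwise. Then
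\[
\E|b|\le\big(\eta|M|+k(P+\eta|M|)\big)/F\le1,
\]
so the distribution of $b$ belongs to $\mathcal B$.

For $0\le t\le k$, let $T_t$ consist of the goods in $T$ on which $p^t$ is not the unique largest of the $k+1$ vectors. Any two of these sets have union $T$. By subadditivity, at most one of them is unacceptable. By symmetry, $T_0$ is unacceptable with probability at most $1/(k+1)$. Since $b>p^0$ on $T_0$, the bid $b$ beats $p^0$ with probability at least $k/(k+1)$.

By the minimax theorem, a single $\mu_i\in\mathcal B$ has this success probability against every member of $\mathcal P$. Given $p$ as in (b), round its entries up to the grid if $|p|\le B$, and replace it by zero otherwise. The resulting distribution belongs to $\mathcal P$. By Markov's inequality, the second case has probability at most $\varepsilon$. This proves (b).
\end{proof}

\subsection{The Potential Function}\label{sec:pot}

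We now start the proof of Lemma~\ref{lem:comb}. Let $\beta=\ln(3/2)$, so that $0.405<\beta<0.4055$. Since $\frac{55}{2}\beta<11.2$, condition~\eqref{eq:cond} allows us to fix $a>2\beta k(r-1)/F$ and $\varepsilon>0$ such that
\begin{equation}\label{eq:slack}
\frac1{k+1}+\varepsilon+\frac{55}4a+\frac{3.84\,Kn}F<1.
\end{equation}
Put $P=2\beta(r-1)/a$. Then $kP<F$, and Lemma~\ref{lem:bid} gives a distribution $\mu_i$ for each $i\in H$.

\paragraph{Dummy bids.} For $i\in H$, let
\[
w_i(b)=\frac{\mu_i(b)\,e^{-a|b|}}{1+2a},\qquad\rho_i=\sum_bw_i(b)<1.
\]
Let $Z_i$ be a random finite sequence of bids, equal to $(b^1,\ldots,b^t)$ with probability $(1-\rho_i)\,w_i(b^1)\cdots w_i(b^t)$, for $t\ge0$. We call its entries the \emph{dummy bids} of agent $i$, and put $|Z_i|=|b^1|+\cdots+|b^t|$. The sequences are independent, and we write $Z=(Z_i)_{i\in H}$.

We need two properties of this distribution. First, $\E_{b\sim\mu_i}e^{-a|b|}\ge1-a$, so $1-\rho_i\le3a/(1+2a)$. Summing a geometric series gives
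\begin{equation}\label{eq:moment}
\E\,e^{a|Z_i|}=(1-\rho_i)\,\frac{1+2a}{2a}\le\frac32.
\end{equation}
Second, let $Z+_ib$ denote the result of appending $b$ to $Z_i$. Appending $b$ multiplies the probability of an outcome by $w_i(b)$, and the map $(Z,b)\mapsto Z+_ib$ is injective. Hence every nonnegative function $\Gamma$ satisfies
\begin{equation}\label{eq:shift}
\E_{b\sim\mu_i}\Big[e^{-a|b|}\,\E_Z\,\Gamma(Z+_ib)\Big]\le(1+2a)\,\E_Z\,\Gamma(Z).
\end{equation}

\paragraph{States.} A \emph{state} consists of a set $I\subseteq H$ of \emph{active} agents, and a bid $b_i$ with $\mu_i(b_i)>0$ for each $i\in I$. For $i\in I$ and $j\in L$, write
\[
\delta_{ij}=z_j(\supp b_i),\qquad u_j=1-\sum_{i\in I}\delta_{ij}.
\]
A state is required to have $u_j>0$ for all $j\in L$. There are finitely many states, and $I=\emptyset$ gives one.

Given a state and an agent $i\in H$, let $p_i(Z)$ be the sum of the bids of the active agents other than $i$ and of all dummy bids of the agents in $H\setminus\{i\}$. An active agent $i$ is \emph{safe} under $Z$ if $b_i$ beats $p_i(Z)$. Let $N(Z)$ be the number of safe agents. Define
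\[
\Phi=\E_Z\,(2/3)^{N(Z)},\qquad\Psi=\sum_{j\in L}\frac1{u_j},\qquad
Q=\ln\Phi+\frac{5a}4\sum_{i\in I}|b_i|+\frac{7\beta}3\,\Psi.
\]
The first term of $Q$ rewards safe agents. The other two terms charge for large bids and for harm to the low agents.

Fix a state that minimizes $Q$ and, subject to this, has the fewest active agents. Let $\pi$ be the distribution obtained by reweighting the outcomes of $Z$ by $(2/3)^{N(Z)}/\Phi$. For $i\in I$, let $\sigma_i$ be the probability under $\pi$ that $i$ is safe.

\subsection{Removing a Bid}\label{sec:remove}

\begin{claim}\label{cl:remove}
In the chosen state, every active agent $i$ has $\sigma_i>0$ and $a|b_i|\le\beta\sigma_i$. Moreover,
\[
\Psi\le n-\frac{4r}7\qquad\text{and}\qquad\sum_{j\in L}\frac1{u_j^2}\le\Psi+\frac{3r}4.
\]
\end{claim}
\begin{proof}
Deactivate an agent $i\in I$. Every other safe agent remains safe, so $\Phi$ is multiplied by at most $1+\sigma_i/2$. Also, $\Psi$ decreases by
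\[
\Delta_i=\sum_{j\in L}\frac{\delta_{ij}}{u_j(u_j+\delta_{ij})}.
\]
By the choice of the state, $Q$ strictly increases. Therefore
\[
\frac{5a}4|b_i|+\frac{7\beta}3\Delta_i<\ln\Big(1+\frac{\sigma_i}2\Big)\le\min\Big\{\frac{\sigma_i}2,\beta\Big\}.
\]
It follows that $\sigma_i>0$, that $a|b_i|\le\frac25\sigma_i\le\beta\sigma_i$, and that $\Delta_i\le\frac37$.

Since $u_j+\delta_{ij}\le1$, we have $\sum_j\delta_{ij}/u_j\le\Delta_i\le\frac37$. The identity $1=u_j+\sum_{i\in I}\delta_{ij}$ now gives
\[
\Psi=|L|+\sum_{i\in I}\sum_{j\in L}\frac{\delta_{ij}}{u_j}\le n-r+\frac{3r}7.
\]
Since $u_j\le1$, we also have $\delta_{ij}/(u_j+\delta_{ij})\le\Delta_i\le\frac37$, that is, $u_j+\delta_{ij}\le\frac74u_j$. Thus $\sum_j\delta_{ij}/u_j^2\le\frac74\Delta_i\le\frac34$. The same identity gives
\[
\sum_{j\in L}\frac1{u_j^2}=\Psi+\sum_{i\in I}\sum_{j\in L}\frac{\delta_{ij}}{u_j^2}\le\Psi+\frac{3r}4.\qedhere
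\]
\end{proof}

The distribution $\pi$ favors dummy bids that make agents unsafe. The next claim shows that the total of the competing bids nevertheless stays within the range covered by Lemma~\ref{lem:bid}.

\begin{claim}\label{cl:mass}
If $i\in H\setminus I$, then $\E_\pi|p_i(Z)|\le P$.
\end{claim}
\begin{proof}
Let $R(Z)=\sum_{i'\in H\setminus\{i\}}|Z_{i'}|$. Since $\sum_{i'\in I}\sigma_{i'}=\E_\pi N$, Claim~\ref{cl:remove} gives $a\,\E_\pi|p_i(Z)|\le\E_\pi[\beta N+aR]$. By Jensen's inequality and the definition of $\pi$,
\[
\exp\big(\E_\pi[\beta N+aR]\big)\le\E_\pi\big[(3/2)^Ne^{aR}\big]=\frac{\E_Z\,e^{aR}}{\Phi}.
\]
The numerator is at most $(3/2)^{r-1}$, by independence and~\eqref{eq:moment}. The denominator is at least $(2/3)^{r-1}$, because $|I|\le r-1$. Hence $a\,\E_\pi|p_i(Z)|\le2\beta(r-1)=aP$.
\end{proof}

\subsection{Inserting a Bid}\label{sec:insert}

\begin{claim}\label{cl:insert}
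In the chosen state, $I=H$.
\end{claim}
\begin{proof}
Suppose that $i\in H\setminus I$. For a bid $b$ with $\mu_i(b)>0$, define
\begin{align*}
D(b)&=\frac{\E_Z\,(2/3)^{N(Z+_ib)}}{\Phi},&\sigma(b)&=\Pr_{Z\sim\pi}\big[b\text{ beats }p_i(Z)\big],\\
U(b)&=\sum_{j\in L}\frac{z_j(\supp b)}{u_j},&V(b)&=\sum_{j\in L}\frac{z_j(\supp b)}{u_j^2}.
\end{align*}
An additional bid cannot make an active agent safe, so $N(Z+_ib)\le N(Z)$ and $D(b)\ge1$. Put $h(b)=\min\{D(b)-1,\frac13\}\in[0,\frac13]$. We will derive incompatible bounds on the expectation of $h(b)$ for $b\sim\mu_i$.

\emph{Upper bound.} We have $e^{-a|b|}D(b)\ge(1-a|b|)(1+h(b))\ge1+h(b)-\frac43a|b|$. By~\eqref{eq:shift}, the left side has expectation at most $1+2a$. Since $\E|b|\le1$,
\begin{equation}\label{eq:upper}
3\,\E\,h(b)\le10a.
\end{equation}

\emph{Lower bound.} We show that every $b$ satisfies
\begin{equation}\label{eq:point}
3h(b)\ge\sigma(b)-\tfrac{15}4a|b|-U(b)-7\beta V(b).
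\end{equation}
If $U(b)\ge1$, the right side is at most zero. So assume that $U(b)<1$, and activate agent $i$ with the bid $b$. Each $u_j$ is replaced by a number that is at least $(1-U(b))u_j>0$. Hence we obtain a state, and $\Psi$ increases by at most $V(b)/(1-U(b))$.

For the agents in $I$, the new bid has exactly the effect of one more dummy bid of $i$. The new value of $\Phi$ is therefore
\[
\Phi'=\E_Z\Big[(2/3)^{N(Z+_ib)}\Big(1-\tfrac13\,\mathbf 1\{b\text{ beats }p_i(Z)\}\Big)\Big]\le\Phi\cdot\Big(D(b)-\tfrac13\sigma(b)\Big),
\]
where we used $N(Z+_ib)\le N(Z)$ in the subtracted term. The potential cannot decrease, and $\ln t\le t-1$, so
\[
D(b)-1\ge\frac{\sigma(b)}3-\frac{5a}4|b|-\frac{7\beta}3\cdot\frac{V(b)}{1-U(b)}.
\]
The right side is at most $\frac13$, so the inequality also holds with $h(b)$ on the left. Multiplying it by $3(1-U(b))$, and using $h(b)\ge0$ and $\sigma(b)\le1$, proves~\eqref{eq:point}.

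We now average over $b$. By Claim~\ref{cl:mass} and Lemma~\ref{lem:bid}(b), $\E\,\sigma(b)\ge1-\frac1{k+1}-\varepsilon$. By Lemma~\ref{lem:bid}(a), $\E\,z_j(\supp b)\le K/F$. Claim~\ref{cl:remove} and the bound $7\beta<2.84$ then give
\[
\E\big[U(b)+7\beta V(b)\big]\le\frac KF\Big(3.84\Big(n-\frac{4r}7\Big)+2.84\cdot\frac{3r}4\Big)\le\frac{3.84\,Kn}F.
\]
Combining these estimates with~\eqref{eq:upper} and~\eqref{eq:point}, we obtain
\[
10a\ge1-\frac1{k+1}-\varepsilon-\frac{15}4a-\frac{3.84\,Kn}F.
\]
This contradicts~\eqref{eq:slack}.
\end{proof}

To finish the proof of Lemma~\ref{lem:comb}, give each $i\in H$ the bundle
\[
A_i=\Big\{g:\ b_i(g)>\sum_{i'\in H\setminus\{i\}}b_{i'}(g)\Big\}.
\]
These bundles are pairwise disjoint. Since $\sigma_i>0$, agent $i$ is safe under some $Z$. Deleting the dummy bids only enlarges the set that she wins, so $A_i$ is acceptable. Finally, $A_i\subseteq\supp b_i$, so the union $W$ satisfies $1-z_j(W)\ge u_j>0$ for every $j\in L$. The required sum is thus at most $\Psi\le n-4r/7$.\qed

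\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:half}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:reduce}, it suffices to give an acceptable bundle to every agent in a reduced instance with $n\ge1$ agents. Take $r$ as in Step~\ref{step:r} of Algorithm~\ref{alg}.

If $r=0$, then $F_j(2)\le12n$ for all $j$. Lemma~\ref{lem:structure}, with $x=12$ and $W=\emptyset$, shows that Lemma~\ref{lem:low} applies with $G=M$ and $c_j=n$.

Now suppose that $r\ge1$, and define $x$ by $xn=\min\{F_r(2),\,12n+64r\}$. The minimality of $r$ gives $F_r(2)>12n+64(r-1)$, and hence
\begin{equation}\label{eq:x}
12n+64(r-1)<xn\le12n+64r.
\end{equation}
In particular, $12<x\le76$. Every high agent has $F_i(2)\ge xn$, and every low agent has $F_j(2)\le xn$. For each low agent, let $z_j$ be the vector given by Lemma~\ref{lem:structure}.

We apply Lemma~\ref{lem:comb} with $F=xn$ and $K=K(x)$. By~\eqref{eq:x}, its hypothesis~\eqref{eq:cond} follows from
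\begin{equation}\label{eq:numeric}
\frac1{k+1}+0.175\,k\Big(1-\frac{12}x\Big)+\frac{3.84\,K(x)}x<1.
\end{equation}
Appendix~\ref{app:numeric} verifies this inequality, with $k=3$ for $x\le17$ and with $k=2$ for $x>17$. Thus all high agents receive acceptable bundles. Let $W$ be the union of these bundles.

For $j\in L$, put $c_j=\lambda(x)\,n\,(1-z_j(W))>0$. By Lemma~\ref{lem:structure}, every $p$ that blocks $j$ on $M\setminus W$ has $p(M\setminus W)\ge c_j$. By~\eqref{eq:x}, $\lambda(x)\,n\ge n-4r/7$, so Lemma~\ref{lem:comb} gives
\[
\sum_{j\in L}\frac1{c_j}=\frac1{\lambda(x)\,n}\sum_{j\in L}\frac1{1-z_j(W)}\le1.
\]
Lemma~\ref{lem:low} now gives the low agents disjoint acceptable subsets of $M\setminus W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
Apply Lemma~\ref{lem:comb} with $L=\emptyset$, $K=0$ and $k=1$. It shows that any $r$ agents with $\min_i F_i(2)>22.4(r-1)$ can be given disjoint acceptable bundles. In both parts, agents whose share is zero receive the empty bundle.

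For (i), scale the valuations so that $\MMS_i^{23n}=2$. Then $F_i(2)\ge23n$, and the statement above applies to all the agents together. For (ii), scale so that $\APS_i=2$, which gives $F_i(2)\ge n$. Split the agents into at most $23$ groups, each of size $r\le\lceil n/23\rceil$. Since $r-1<n/23$, each group has its own allocation into acceptable bundles.
\end{proof}

\section{Conclusion and Future Work}

We have shown that agents with subadditive valuations can always be given a sixth of their maximin and AnyPrice shares. Together with~\cite{FF26}, this leaves five possible values for the optimal MMS fraction: $\frac12,\frac13,\frac14,\frac15$ and $\frac16$. Deciding among them remains open.

Our construction optimizes potential functions over very large sets, and we do not know how to carry it out with polynomially many demand queries. It also relies on equal entitlements, both when it removes singletons and when it counts all safe agents equally. It would be interesting to remove either restriction.

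\appendix

\section{Proof of the Numeric Inequalities from Lemma~\ref{lem:structure}}\label{app:table}

For $1<s<\varphi$ we have $(s-1)/s^2\le\theta$. Hence $f(s)\ge1/s$ for all $s>1$.

\emph{First row.} The AM--GM inequality gives $1/s\ge2\sqrt c-cs$ for $c>0$. Taking $c=\frac1{16}$ and $c=\frac14$ proves the first two entries. For the other two, let $c\ge1$. If $s<\varphi$, then
\[
f(s)+cs=\theta+c+\frac\theta{s-1}+c(s-1)\ge\big(\sqrt\theta+\sqrt c\big)^2.
\]
This exceeds $2.207$ for $c=1$, and $3.877$ for $c=2.2$. If $s\ge\varphi$, then $f(s)+cs=1/s+cs\ge1/\varphi+c\varphi$. This exceeds $2.23$ for $c=1$, and $4.17$ for $c=2.2$. Thus $f(s)+s\ge2.2$ and $f(s)+2.2s\ge\frac{31}8$.

\emph{Second row.} We have $f(s)\ge1/s$, with equality when $s\ge\frac94$. Therefore, for every $c>0$,
\[
\Big(\frac94-s\Big)f(s)\ge\frac9{4s}-1\ge3\sqrt c-1-cs.
\]
The constant $3\sqrt c-1$ equals $\frac12$ for $c=\frac14$. It exceeds $1.12$ for $c=\frac12$, and it exceeds $2.14>\frac{17}8$ for $c=1.1$. This proves all four entries.

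\section{Proof of Inequality~\eqref{eq:numeric}}\label{app:numeric}

\emph{Case 1: $12<x\le17$ and $k=3$.} Here $K(x)=\frac94$. The left side of~\eqref{eq:numeric} equals $0.775+2.34/x$, which is less than $0.97$.

\medskip\noindent
\emph{Case 2: $17<x\le76$ and $k=2$.} After multiplying by $x$, the inequality becomes
\[
3.84\,K(x)-4.2<\tfrac{19}{60}\,x.
\]
The function $K(x)=\frac94+\frac{4(x-17)}{124-x}$ is convex on $[17,76]$, so it suffices to check the endpoints. At $x=17$, the left side is $4.44$ and the right side exceeds $5.38$. At $x=76$, we have $K(x)=\frac{43}6$, so the left side is $23.32$, while the right side exceeds $24.06$.

\end{document}
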